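\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the stability theorem\\ for multi-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu and Yuan described the nearly extremal $F$-free subgraphs of a complete multi-partite graph with parts of arbitrary sizes.
We give a short, self-contained proof of their stability theorem.
The required partition is read off from one random transversal, and all of its structural properties follow from one inequality.
The proof uses neither the removal lemma nor an induction on the parts.
It also shows that the extremal graphs in a theorem of Bollob\'as, Erd\H{o}s and Straus on $K_t$-free graphs are $(t-1)$-partite for all part sizes.
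\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$.
By Tur\'an's theorem \cite{Turan}, the balanced complete $(t-1)$-partite graph has more edges than any other $K_t$-free graph of the same order $n$.
Erd\H{o}s \cite{Erdos67} and Simonovits \cite{Simonovits} proved that if $\chi(F)=t\geq3$, then an $F$-free graph with nearly that many edges differs from Tur\'an's graph in $o(n^2)$ pairs.
This paper concerns the corresponding statement for subgraphs of a complete multi-partite graph.

Throughout, $t\geq 3$, $r\geq t-1$, and $K$ is the complete $r$-partite graph with parts $\mathcal V=(V_1,\ldots,V_r)$ of sizes $n_1\geq\cdots\geq n_r\geq1$.
For a partition $\mathcal P=(P_1,\ldots,P_{t-1})$ of $V(K)$, let $K[\mathcal P]$ be obtained from $K$ by deleting the edges inside each $P_j$.
We call the $V_i$ \emph{parts} and the $P_j$ \emph{classes}.
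Let $f$ be the maximum of $e(K[\mathcal P])$ over those $\mathcal P$ whose classes are unions of parts.
This is the number $f(n_1,\ldots,n_r,1,t)$ of \cite{CLY}.

\begin{theorem}[Bollob\'as, Erd\H{o}s and Straus \cite{BES}]\label{thm:BES}
The largest number of edges in a $K_t$-free subgraph of $K$ is $f$.
\end{theorem}

An extremal or nearly extremal graph may divide a part among several classes.
The following notions, due to Chen, Lu and Yuan \cite{CLY}, describe how this can happen.
A part that meets $P_j$ is \emph{integral} in $P_j$ if it is contained in $P_j$, and \emph{partial} in $P_j$ otherwise.
The \emph{integral part} $I_j$ of $P_j$ is the union of the parts integral in it.
The class $P_j$ is \emph{integral} if $P_j=I_j$, and \emph{partial} otherwise.
The partition $\mathcal P$ is \emph{stable} to $\mathcal V$ if
\begin{itemize}
\item[(S1)] at most one part is partial in each class;
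\item[(S2)] the sets $I_j$ of the partial classes have a common size, and no integral class is smaller than this;
\item[(S3)] $|V_i|\leq |I_l|$ for every partial part $V_i$ and every $l$;
\item[(S4)] $|P_j\setminus V_i|\leq |I_l|$ whenever $V_i$ is integral in $P_j$ and $l\neq j$.
\end{itemize}

For a vertex set $X$, let $\mathcal P_X$ and $\mathcal V_X$ be the partitions induced on $V(K)\setminus X$; parts contained in $X$ are discarded.
Two graphs on the same vertex set are \emph{$a$-close} if every vertex lies in at most $a$ pairs that are edges of exactly one of them.
For a spanning subgraph $G$ of $K$, we call $\mathcal P$ an \emph{$(X,\epsilon)$-stable partition} of $G$ if $|X|\leq\epsilon n_{t-1}$, the graphs $G-X$ and $K[\mathcal P]-X$ are $\epsilon n_{t-1}$-close, and $\mathcal P_X$ is stable to $\mathcal V_X$.

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Chen, Lu and Yuan {\cite[Theorem 1.5]{CLY}}]\label{thm:main}
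For every graph $F$ with $\chi(F)=t\geq3$, every $r\geq t-1$ and every $0<\epsilon<1$, there is $\delta>0$ with the following property.
If $n_{t-1}\geq1/\delta$ and $G$ is an $F$-free spanning subgraph of $K$ with
\[
e(G)\geq f-\delta n_{t-1}^2,
\]
then $G$ has an $(X,\epsilon)$-stable $(t-1)$-partition $\mathcal P$ such that the integral part of each class of $\mathcal P_X$ has more than $(1-\epsilon)n_{t-1}$ vertices.
Moreover, at most $\epsilon n_{t-1}^2$ edges of $G$ lie inside the classes, and $\mathcal P$ remains $(X,\epsilon)$-stable when they are removed.
\end{theorem}

\noindent\textbf{Remark.}
The statement in \cite{CLY} allows $\epsilon n_{t-1}^2$ edges to be removed first; in the form above this removal is optional.
All errors are measured against $n_{t-1}$, and the ratios of the part sizes are unrestricted.

\medskip

The proof in \cite{CLY} symmetrizes the parts one at a time and then undoes these operations by backward induction.
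At each stage it rebuilds the partition and recovers (S1)--(S4) through seven claims.
The passage from $K_t$ to $F$ uses the removal lemma, with a further argument when the parts are very unequal.
For parts of equal size, Han and Zhao proved stability in edit distance directly in the first version of \cite{HZ}; their later version deduces it from Theorem~\ref{thm:main}.
We know of no other proof for arbitrary part sizes.

Our proof has three steps.
After setting aside the parts much larger or much smaller than $n_{t-1}$, we show by averaging that almost every transversal solves a weighted Tur\'an problem exactly.
Next, one such transversal determines a colouring of all the vertices, and exchanging two of its vertices shows that the colouring is almost proper.
Finally, the optimality of the transversals gives an inequality which, after a few vertices are deleted, implies all of (S1)--(S4).
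We argue along a sequence of counterexamples, so we obtain no explicit value of $\delta$.

Several ingredients are old.
Averaging over transversals is the classical way to prove the balanced case of Theorem~\ref{thm:BES} (see \cite{BESz}), and colouring a graph from a random sample is familiar from property testing \cite{GGR}.
The two lemmas of Section~\ref{sec:pre} are standard.
Separating the parts by size, moving a part between classes, and deleting vertices to make a partition exactly stable all occur in \cite{CLY}.
The simplification comes from the exchange argument of Lemma~\ref{lem:colour} and the single inequality of Lemma~\ref{lem:trim}.

As an application we obtain the following result, which was proved for sufficiently large $n_{t-1}$ in \cite[Theorem 1.7]{CLY}.

\begin{theorem}\label{thm:exact}
For all part sizes, every $K_t$-free subgraph of $K$ with $f$ edges is $(t-1)$-partite.
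\end{theorem}

We do not treat the other consequences of Theorem~\ref{thm:main} in \cite{CLY}, which concern extremal $F$-free graphs and vertex-disjoint cliques.

Section~\ref{sec:pre} contains notation and the two standard lemmas.
Section~\ref{sec:prop} proves the two lemmas on partitions, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} proves Theorem~\ref{thm:exact} and also reproves Theorem~\ref{thm:BES}, the only result that we quote.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

Write $[k]=\{1,\ldots,k\}$.
Let $M$ be a finite set with positive weights $\alpha_i$, $i\in M$, and put $\alpha(A)=\sum_{i\in A}\alpha_i$.
The \emph{weight} of a pair $\{i,i'\}$ is $\alpha_i\alpha_{i'}$, and the \emph{cost} of a graph on $M$ is the total weight of its non-adjacent pairs.
Given $1\leq k\leq|M|$, a graph on $M$ is \emph{optimal} if it is $K_{k+1}$-free and has the least cost among such graphs.

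A \emph{transversal} of a multi-partite graph with parts $V_i$, $i\in M$, consists of one vertex from each part.
Its \emph{pattern} is the graph it induces, regarded as a graph on $M$.
All random choices are uniform and independent.

For partitions $\mathcal P$ and $\mathcal V$, a \emph{cell} is a non-empty set $V_i\cap P_j$.
We write $Q_j$ for the union of all parts that meet $P_j$, so that $I_j\subseteq P_j\subseteq Q_j$.

\subsection{Two standard lemmas}

The first lemma is a form of a theorem of Erd\H{o}s \cite{Erdos64}.

\begin{lemma}\label{lem:few}
Let $F$ have $s$ vertices and chromatic number $t$, and let $U_1,\ldots,U_t$ be disjoint sets of at least $n$ vertices in an $F$-free graph.
If $p$ is the probability that random vertices $u_i\in U_i$, $i\in[t]$, form a clique, then $p^{s^t}\leq ts^2/n$.
\end{lemma}

\begin{proof}
Draw $s$ vertices from each of $U_1,\ldots,U_j$ and one from each remaining set.
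Let $p_j$ be the probability that any two vertices drawn from different sets are adjacent, so $p_0=p$.
Conditioning on the draws outside $U_j$ and applying Jensen's inequality gives $p_j\geq p_{j-1}^s$.
As the graph is $F$-free, the event defining $p_t$ forces two draws to coincide.
Hence $p^{s^t}\leq p_t\leq ts^2/n$.
\end{proof}

The second is the weighted Tur\'an theorem.
We use the degree argument of Erd\H{o}s \cite{Erdos70} in the form given by F\"uredi \cite{Furedi}.

\begin{lemma}\label{lem:turan}
Every optimal graph $H$ is complete $k$-partite, and its classes $A_1,\ldots,A_k$ satisfy the following for every $l\in[k]$.
\begin{itemize}
\item[\rm(a)] $\alpha(A_j)-\alpha_i\leq\alpha(A_l)$ whenever $i\in A_j$.
\item[\rm(b)] $\alpha(A_l)$ is at least the $k$-th largest $\alpha_i$. In particular, $A_l\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U_1=M$.
For $i\in U_j$, let $d_j(i)$ be the total weight of the neighbours of $i$ in $U_j$.
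Choose $x_j\in U_j$ maximizing $d_j$, and let $U_{j+1}$ be its neighbourhood in $U_j$; if $U_j$ is empty, so is $U_{j+1}$.
The $x_j$ form a clique, so $U_{k+1}=\emptyset$.
The sets $A_j=U_j\setminus U_{j+1}$ partition $M$, and
\[
\sum_{j=1}^k\sum_{i\in A_j}\alpha_i d_j(i)\leq\sum_{j=1}^k\alpha(A_j)\alpha(U_{j+1}).
\]
The left side is the total edge weight of $H$, with the edges inside the sets $A_j$ counted twice.
The right side is the total edge weight of the complete multi-partite graph $H'$ with classes $A_j$.
Optimality therefore gives first $H\subseteq H'$ and then $H=H'$.

Moving $i$ from $A_j$ to another class $A_l$ changes the cost by $\alpha_i\bigl(\alpha(A_l)-\alpha(A_j)+\alpha_i\bigr)$, which proves (a).
If $A_l$ contains one of the $k$ heaviest elements, then (b) is clear.
Otherwise two of them share a class, and (b) follows from (a).
\end{proof}

\section{Properties of transversals and partitions}\label{sec:prop}

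Given $k\geq1$, call a transversal \emph{good} if it induces a complete $k$-partite graph with $k$ non-empty classes.

\begin{lemma}\label{lem:colour}
If a random transversal of a multi-partite graph $G$ is good with probability at least $1-\beta$, then $V(G)$ has a $k$-colouring with at most $2\beta|V(G)|^2$ monochromatic edges.
\end{lemma}

\begin{proof}
We may assume that $\beta<1/4$ and that $G$ has at least two parts.
For a transversal $T$, let $T^u$ be obtained by substituting $u$ for the vertex of $T$ in the same part.
For $u,v$ in different parts, put $T^{uv}=(T^u)^v$.

Choose $T$ and such a pair $\{u,v\}$ at random.
Conditioned on the parts containing $u$ and $v$, each of $T,T^u,T^v,T^{uv}$ is a uniform transversal.
We can therefore fix $T$ so that all four are good for all but a $4\beta$ proportion of the pairs.
In particular, $T$ is good.

Let $c:T\to[k]$ colour $T$ by its classes.
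Suppose that $u\notin T$ and that $T^u$ is good.
If $u$ has a non-neighbour in $T^u\setminus\{u\}$, give $u$ the colour of that vertex.
Otherwise $T^u\setminus\{u\}$ uses exactly $k-1$ colours, and we give $u$ the remaining one.
In both cases $c$ colours $T^u$ by its $k$ classes.
Colour all other vertices arbitrarily.

It suffices to show that no edge $uv$ for which $T^u,T^v,T^{uv}$ are good is monochromatic.
Suppose that $c(u)=c(v)=a$, and write
\[
T=R\cup\{x,y\},\quad T^u=R\cup\{u,y\},\quad T^v=R\cup\{x,v\},\quad T^{uv}=R\cup\{u,v\},
\]
where $x$ and $y$ are the vertices of $T$ in the parts of $u$ and $v$, and $R=T\setminus\{x,y\}$.
A vertex of $R$ with colour $a$ would be adjacent to neither end of the edge $uv$, which is impossible in the complete multi-partite graph on $T^{uv}$.
So $R$ misses the colour $a$, and both $u$ and $v$ are adjacent to all of $R$.
Since $T^{uv}$ contains no $K_{k+1}$, the set $R$ misses a second colour $b$.
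As $T^u$ and $T^v$ use every colour, $c(y)=c(x)=b$.
But then $T$ misses the colour $a$, a contradiction.
\end{proof}

The next lemma reduces the four conditions of stability to one approximate inequality.

\begin{lemma}\label{lem:trim}
Let $\mathcal P=(P_1,\ldots,P_{t-1})$ and $\mathcal V$ be partitions of the same set, where $\mathcal V$ has at most $r$ parts, and suppose that $m=\min_l|I_l|>0$.
Let $\theta\geq0$ be an integer such that every cell has more than $\theta$ vertices and
\[
|Q_j\setminus V_i|\leq m+\theta\qquad\text{whenever $V_i$ meets $P_j$.}
\]
Then there is a set $X$ with $|X|\leq rt\theta$ such that $\mathcal P_X$ is stable to $\mathcal V_X$ and the integral part of each class of $\mathcal P_X$ has at least $m$ vertices.
\end{lemma}

\begin{proof}
Delete $\theta$ vertices from every cell.
Whenever this leaves some $I_j$ with fewer than $m$ vertices, restore vertices of $I_j$ until it has exactly $m$.
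Let $X$ be the set of vertices that remain deleted, and write $S'=S\setminus X$ for any set $S$.
No cell disappears, so each part stays integral or partial as before.
We claim that
\begin{equation}\label{eq:one}
|Q_j'\setminus V_i|\leq m\leq|I_l'|\qquad\text{for all $l$, whenever $V_i$ meets $P_j$.}
\end{equation}
The second inequality holds by construction.
The first holds if $Q_j\setminus V_i$ is empty or contains a cell to which nothing was restored.
In the remaining case, all its cells are integral parts to which vertices were restored, so $Q_j\setminus V_i\subseteq I_j$ and $|I_j'|=m$.
This proves \eqref{eq:one}.

Suppose that $V_i$ is partial in $P_j$.
Then $I_j'\subseteq Q_j'\setminus V_i$, so by \eqref{eq:one} these sets are equal and have size $m$.
This gives (S1) and (S2).
Since $m>0$, some part $V_h$ is integral in $P_j$, and $V_i'\subseteq Q_j'\setminus V_h$ gives (S3).
Finally, (S4) follows from \eqref{eq:one} and $P_j'\subseteq Q_j'$.
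\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $F$, $r$ and $\epsilon$, and suppose that no $\delta$ works.
Then there is a sequence of counterexamples $G$ along which
\[
N:=n_{t-1}\to\infty\qquad\text{and}\qquad e(G)\geq f-o(N^2).
\]
Passing to a subsequence, we may assume that each limit $\alpha_i=\lim n_i/N\in[0,\infty]$ exists.
Call $V_i$ \emph{large} if $\alpha_i=\infty$, \emph{small} if $\alpha_i=0$, and \emph{medium} otherwise.
Let $M$ be the set of indices of the medium parts, and let $W$ be the union of these parts.
Since $\alpha_{t-1}=1$, there are $t-1-k$ large parts for some $k\geq1$, and the $k$-th largest weight in $M$ is $\alpha_{t-1}=1$.
We use this $k$ and the fixed weights $\alpha_i$, $i\in M$, to define optimal graphs.
Let $\mu$ be their cost.

Any partition $(P_1,\ldots,P_k)$ of $W$ \emph{extends} to a $(t-1)$-partition of $V(K)$: add the small parts to $P_1$, and make each large part a class of its own.
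As $|W|=O(N)$, this puts only $o(N^2)$ further edges of $K$ inside the classes.
Extending the partition of $W$ given by an optimal graph shows that $f\geq e(K)-(\mu+o(1))N^2$.
Hence
\begin{equation}\label{eq:missing}
e(K)-e(G)\leq(\mu+o(1))N^2.
\end{equation}

Choose a random vertex from each large or medium part.
Let $T$ be the transversal of $G[W]$ formed by the vertices from the medium parts, and let $H$ be its pattern.

\begin{claim}\label{cl:optimal}
With probability $1-o(1)$, the graph $H$ is optimal.
\end{claim}

\begin{proof}
If $V_i$ is large and $V_j$ is another large or medium part, then by \eqref{eq:missing} their chosen vertices are non-adjacent with probability $O(N^2/(n_in_j))=o(1)$.
By Lemma~\ref{lem:few}, the chosen vertices contain a $K_t$ with probability $o(1)$.
As there are $t-1-k$ large parts, $H$ is $K_{k+1}$-free with probability $1-o(1)$.

Let $\bar e(V_i,V_j)$ be the number of non-edges of $G$ between $V_i$ and $V_j$.
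By \eqref{eq:missing}, the expected cost of $H$ is
\[
\sum_{\{i,j\}\subseteq M}\frac{\alpha_i\alpha_j}{n_in_j}\,\bar e(V_i,V_j)
\leq(1+o(1))\frac{e(K)-e(G)}{N^2}\leq\mu+o(1).
\]
There are finitely many graphs on $M$, so there is a fixed $\eta>0$ such that every non-optimal $K_{k+1}$-free graph costs at least $\mu+\eta$.
If $H$ is such a graph with probability $q$, then its expected cost is at least $(1-o(1))\mu+\eta q$.
Thus $q=o(1)$.
\end{proof}

By Claim~\ref{cl:optimal} and Lemma~\ref{lem:turan}, $T$ is good with probability $1-o(1)$.
Apply Lemma~\ref{lem:colour} to $G[W]$ and extend the resulting partition.
We obtain $\mathcal P=(P_1,\ldots,P_{t-1})$ with $o(N^2)$ edges of $G$ inside its classes, where $P_{k+1},\ldots,P_{t-1}$ are the large parts.
Theorem~\ref{thm:BES} gives $e(K[\mathcal P])\leq f\leq e(G)+o(N^2)$, so
\[
D:=E(G)\,\triangle\,E(K[\mathcal P])\qquad\text{has size }o(N^2).
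\]

Pass to a further subsequence on which every ratio $|V_i\cap P_j|/N$ has a limit in $[0,\infty]$.
Let $X_0$ consist of the sets $V_i\cap P_j$ with limit $0$, together with the vertices that lie in more than $\epsilon N$ pairs of $D$.
Then $|X_0|=o(N)$.
From now on the parts, classes and cells, and the sets $I_j$ and $Q_j$, are those of $\mathcal V_{X_0}$ and $\mathcal P_{X_0}$.
The small parts have disappeared, each medium part $V_i$ has $(\alpha_i+o(1))N$ vertices, and every cell has $\Omega(N)$ vertices.

\begin{claim}\label{cl:ineq}
If $j,l\in[k]$ and $V_i$ meets $P_j$, then
\[
|I_l|\geq(1-o(1))N\qquad\text{and}\qquad|Q_j\setminus V_i|\leq|I_l|+o(N).
\]
\end{claim}

\begin{proof}
Assign each medium part to any class that it meets, and let $A_j$ be the set of indices of the parts assigned to $P_j$.
With probability bounded away from $0$, every vertex of $T$ lies in the class assigned to its part.
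With probability $1-o(1)$, $H$ is optimal and $T$ contains no pair of $D$.
Some $T$ has all these properties.
So for every such assignment, $A_1,\ldots,A_k$ are the classes of an optimal graph.

We can choose the assignment so that $P_l$ receives only its integral parts.
Then $|I_l|=(\alpha(A_l)+o(1))N$, and Lemma~\ref{lem:turan}(b) gives the first inequality.
If $j\neq l$, we can also arrange that $P_j$ receives every part that meets it.
Then $|Q_j\setminus V_i|=(\alpha(A_j)-\alpha_i+o(1))N$, and Lemma~\ref{lem:turan}(a) gives the second inequality.

Now let $j=l$.
If $P_j$ is integral, then $Q_j=I_j$ and there is nothing to prove.
Otherwise some $V_h$ is partial in $P_j$ and in another class $P_{j'}$ with $j'\in[k]$.
Using the previous case twice,
\[
|Q_j\setminus V_i|\leq|I_{j'}|+o(N)\leq|Q_{j'}\setminus V_h|+o(N)\leq|I_j|+o(N).\qedhere
\]
\end{proof}

For $j>k$, the class $P_j$ is a single large part $V_i$, so $Q_j\setminus V_i=\emptyset$ and $|I_j|/N\to\infty$.
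Together with Claim~\ref{cl:ineq}, this shows that Lemma~\ref{lem:trim} applies to $\mathcal P_{X_0}$ and $\mathcal V_{X_0}$ with $m\geq(1-o(1))N$ and $\theta=o(N)$.
Let $X$ be the union of $X_0$ and the set given by that lemma.

Then $|X|=o(N)$, the partition $\mathcal P_X$ is stable to $\mathcal V_X$, and the integral part of each of its classes has at least $(1-o(1))N$ vertices.
Since $X\supseteq X_0$, the graphs $G-X$ and $K[\mathcal P]-X$ are $\epsilon N$-close.
They remain so when the $o(N^2)$ edges of $G$ inside the classes are removed, as this only shrinks $D$.
Thus $G$ satisfies the conclusion of the theorem when $N$ is large, a contradiction.
\hfill$\square$

\section{An application}\label{sec:app}

\begin{proof}[Proof of Theorems~\ref{thm:BES} and~\ref{thm:exact}]
Take $M=[r]$, $\alpha_i=n_i$ and $k=t-1$.
By Lemma~\ref{lem:turan}, optimal graphs cost $e(K)-f$.
Let $G$ be a $K_t$-free spanning subgraph of $K$.
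The pattern of a random transversal is always $K_t$-free, and its expected cost is $e(K)-e(G)$.
Hence $e(G)\leq f$, and this bound is attained by the definition of $f$.
If $e(G)=f$, then every pattern is optimal, so every transversal is good.
Lemma~\ref{lem:colour} with $\beta=0$ shows that $G$ is $(t-1)$-partite.
\end{proof}

\end{document}
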